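\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Two corners of the infinite Arnoux--Yoccoz surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowman proved that the affine group of the infinite-genus
Arnoux--Yoccoz surface is $\Z\times\Z/2\Z$, generated by a hyperbolic
map and an orientation-reversing involution. We give a short,
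self-contained proof. The surface is glued from two rectangles, each
with a distinguished corner. Every affine homeomorphism permutes these
two corners, and the spacing of the nearby vertices then determines it.
No information about the dynamics of the vertical flow is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

\subsection{From a pair of rulers to an affine group}

Think of the two sides of the first quadrant as rulers. Mark the
vertical one at the powers of $2$. Mark the horizontal one at the powers
of $2$ and also halfway between consecutive powers. Which
area-preserving linear maps respect this picture? The rulers cannot
trade places, since only one of them has marks in the ratio $2:3$. The
vertical ruler can be rescaled only by a power of $2$. So the answer is:
the powers of $\diag(2,1/2)$.

This exercise computes the affine group of the surface
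$(X_\infty,\omega_\infty)$, which J.~Bowman \cite{Bow} obtained as a
limit of the compact surfaces of P.~Arnoux and J.-C.~Yoccoz \cite{AY}.
The tip of the marked quadrant appears in that surface twice, and we
will see that an affine homeomorphism has nowhere else to send it.

The group was first determined in \cite[Theorem~4.1]{Bow}. The argument
there encodes an exchange of infinitely many intervals by binary
sequences, classifies the orbits of the dyadic rationals, and concludes
that all vertical critical trajectories are saddle connections. Angular
sectors are then used to distinguish the vertical direction from all
others, after which parabolic maps and translations are excluded
separately. The later account by V.~Delecroix, P.~Hubert, and F.~Valdez
\cite[\S3.5.2]{DHV} follows the same plan and quotes Lemmas~4.7 and~4.10
of \cite{Bow}.

We keep one idea from Bowman's proof: affine maps transport sectors, and
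accumulating vertices obstruct them. Bowman and Valdez \cite{BV}
developed this idea into the theory of rotational components, and they
observed that two corners of R.~Chamanara's surface \cite{Cha} give
components of finite angle. Definition~\ref{D:admit} below is an
elementary version of their notion. What we add is a crossing estimate
(Lemma~\ref{L:rays}) that characterizes two corners of $X_\infty$
intrinsically. A corner carries more information than a direction does,
so it pins down the whole map at once. The symbolic dynamics, the
classification of vertical saddle connections, and the separate
treatment of parabolic maps and translations all become unnecessary.

We describe the surface and verify its two symmetries in
\S\ref{S:surface}, and we prove the theorem in \S\ref{S:aff}. The
Appendix compares our coordinates with Bowman's. The proof uses no
results from the works just cited.

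\subsection{Background on affine maps}

Our translation surface will be connected and will have its singular
points removed, so it is covered by charts whose transition maps are
translations. A map is \emph{affine} if in these charts it has the form
$z\mapsto Az+b$ for a fixed matrix $A$, its \emph{derivative}. We write
$\Aff(X,\omega)$ for the group of all affine homeomorphisms of a
translation surface $(X,\omega)$, including those that reverse
orientation. When the area is finite, their derivatives have determinant
$\pm1$.

We will use the following \emph{identity principle}: two affine maps
with the same connected domain and the same derivative are equal if they
agree at one point. Indeed, the set where they agree is open and closed.

\section{From two rectangles to $(X_\infty,\omega_\infty)$}
\label{S:surface}

\subsection{Edges and vertices}

Take two copies $P_+$ and $P_-$ of the rectangle
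$P=[0,1]\times[0,\frac12]$. For a sign $s=\pm$, write the points of
$P_s$ as $(u,v)_s$, and give $P_s$ the flat coordinate $(u,sv)$. Thus
the two copies are mirror images. Put $T(v)=(1-v)/2$. For both signs
$s$, all $n\ge1$, and all $0<t<\frac12$, make the identifications
\begin{align}
(t,\tfrac12)_s &\sim (\tfrac12+t,\tfrac12)_{-s}, \tag{$H_0$}\\
\bigl(2^{-n}(1+t),0\bigr)_s &\sim
   \bigl(2^{-n}(\tfrac32+t),0\bigr)_{-s}, \tag{$H_n$}\\
\bigl(0,2^{-n}(1-t)\bigr)_s &\sim
   \bigl(1,T^{n-1}(t/2)\bigr)_{(-1)^ns}. \tag{$V_n$}
\end{align}
We call the open segments appearing here \emph{edges}, and all other
boundary points of $P_\pm$ \emph{vertices}; see Figure~\ref{F:P}. The
edges are disjoint. On the side $u=1$, this is because $T$ maps
$[0,\frac12]$ bijectively onto $[\frac14,\frac12]$, so that the
intervals $T^{n-1}\bigl((0,\frac14)\bigr)$ do not overlap.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=8]
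\fill[gray!25] (0,0) -- (.11,0) arc (0:90:.11) -- cycle;
\draw (0,0) rectangle (1,.5);
\foreach \x in {1,.75,.5,.375,.25,.1875,.125,.09375,.0625,.0469,.0313,.0234,.0156,0}
  \fill (\x,0) circle (.004);
\foreach \y in {.5,.25,.125,.0625,.0313,.0156}
  \fill (0,\y) circle (.004);
\foreach \y in {.5,.25,.375,.3125,.3438,.3281,.3333}
  \fill (1,\y) circle (.004);
\fill (.5,.5) circle (.004);
\node[above] at (.25,.5) {$H_0$};
\node[above] at (.75,.5) {$H_0$};
\node[below] at (.875,0) {$H_1$};
\node[below] at (.625,0) {$H_1$};
\node[below] at (.4375,0) {$H_2$};
\node[below] at (.3125,0) {$H_2$};
\node[left] at (0,.375) {$V_1$};
\node[left] at (0,.1875) {$V_2$};
\node[right] at (1,.125) {$V_1$};
\node[right] at (1,.4375) {$V_2$};
\node[right] at (1,.28) {$V_3$};
\node[below left] at (0,0) {$(0,0)$};
\end{tikzpicture}
\caption{The edges and vertices of either rectangle, in the coordinates
$(u,v)$. The distinguished corner is shaded.}\label{F:P}
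\end{figure}

In flat coordinates each identification is a translation, with the
rectangles lying on opposite sides of the glued edge. Deleting the
vertices and gluing the edges therefore produces a connected translation
surface of area $1$. This is $(X_\infty,\omega_\infty)$.

Let $\iota:P^\circ\to X_\infty$ be the map $(u,v)\mapsto(u,v)_+$ on the
interior of $P$. Three features of the construction will be important.
\begin{enumerate}
\item[(a)] A point $p\in\partial P$ is a vertex if and only if
$\iota(z)$ has no limit in $X_\infty$ as $z\to p$. (Each point of
$X_\infty$ has a neighborhood, made of a disk or two half-disks, that
stays away from the vertices.)
\item[(b)] Apart from $(0,0)$, the vertices on the side $u=0$ lie at
$v=2^{-n}$, $n\ge1$. Those on the side $v=0$ lie at $u=2^{-n}$, $n\ge0$,
and at $u=3\cdot2^{-n}$, $n\ge2$.
\item[(c)] Each gluing of horizontal edges changes $u$ by at most
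$\frac12$.
\end{enumerate}

\subsection{Two symmetries}

Define $\rho_\infty(u,v)_s=(u,v)_{-s}$ and
\[
\psi_\infty(u,v)_s=
\begin{cases}
(2u,\,v/2)_s, & u\le\frac12,\\
(2u-1,\,T(v))_{-s}, & u\ge\frac12.
\end{cases}
\]
These are the maps of \cite[Theorem~3.1]{Bow}. For completeness we check
that they respect the gluings.

\begin{proposition}\label{P:sym}
The maps $\psi_\infty$ and $\rho_\infty$ are commuting affine
homeomorphisms of $X_\infty$, with derivatives $\diag(2,\frac12)$ and
$\diag(1,-1)$. They generate a group isomorphic to $\Z\times\Z/2\Z$.
\end{proposition}

\begin{proof}
The gluing rules are symmetric in $s$, so $\rho_\infty$ is an affine
involution with the stated derivative.

Cut both rectangles along $u=\frac12$. The formulas for $\psi_\infty$
carry the four resulting pieces, with derivative $\diag(2,\frac12)$ in
flat coordinates, onto the four pieces obtained by cutting along
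$v=\frac14$. Substitution shows that they match the seams of the first
decomposition bijectively with those of the second:
\[
\{u=\tfrac12\}\to V_1\to V_2\to\cdots,
\qquad
\cdots\to H_2\to H_1\to H_0\to\{v=\tfrac14\}.
\]
For instance, the two images of $(\frac12,t)_s$ are $(1,t/2)_s$ and
$(0,(1-t)/2)_{-s}$, which $V_1$ identifies, and the two points in $H_0$
both go to $(2t,\frac14)_s$. Hence $\psi_\infty$ is an affine
homeomorphism. Its formula is symmetric in $s$, so it commutes with
$\rho_\infty$. Finally, the maps $\psi_\infty^k$ and
$\rho_\infty\psi_\infty^k$, $k\in\Z$, have pairwise distinct
derivatives.
\end{proof}

\section{The affine group of $(X_\infty,\omega_\infty)$}\label{S:aff}

We now show that there are no further symmetries.

\begin{theorem}[Bowman]\label{T:main}
The group $\Aff(X_\infty,\omega_\infty)$ is generated by $\psi_\infty$
and $\rho_\infty$, and is isomorphic to $\Z\times\Z/2\Z$.
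\end{theorem}

\subsection{Rays and cones}

A \emph{ray} is a path $\gamma:(0,\delta)\to X_\infty$ whose velocity in
flat coordinates is a nonzero constant. It is \emph{oblique} if it is
neither horizontal nor vertical. A \emph{cone} is an open convex subset
of $\R^2$ that is invariant under positive scaling. Examples are the
open first quadrant $Q$ and the open half-planes bounded by lines
through $0$. Let $D_\eps$ be the open disk of radius $\eps$ about $0$.

\begin{definition}\label{D:admit}
A ray $\gamma$ with velocity $w$ \emph{admits} a cone $W\ni w$ if, for
some $\eps>0$, there is an affine map $j:W\cap D_\eps\to X_\infty$ with
derivative the identity such that $j(tw)=\gamma(t)$ for all small $t>0$.
\end{definition}

If $\phi$ is an affine homeomorphism with derivative $A$, then passing
from $j$ to $\phi\circ j\circ A^{-1}$ and shrinking $\eps$ shows that
\begin{equation}\label{E:inv}
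\gamma\text{ admits }W
\quad\Longleftrightarrow\quad
\phi\circ\gamma\text{ admits }AW.
\end{equation}

For $w\in Q$, let $\gamma_w(t)=\iota(tw)$, for small $t>0$. A
\emph{corner ray} is a ray that agrees for small $t$ with some
$\gamma_w$ or $\rho_\infty\circ\gamma_w$. The next two lemmas show that
the corner rays are exactly the oblique rays that admit no half-plane.

\begin{lemma}\label{L:corner}
The ray $\gamma_w$ admits $Q$, and every cone that it admits is
contained in $Q$.
\end{lemma}

\begin{proof}
For the first claim take $j=\iota$. Now suppose that $\gamma_w$ admits
$W$ by means of $j:W\cap D_\eps\to X_\infty$, with $\eps<\frac12$. By
the identity principle, $j=\iota$ on the convex set
$W\cap Q\cap D_\eps$. If $W\not\subset Q$, then $W$ meets $\partial Q$,
and as an open cone it contains one of the two positive half-axes. By
(b), there is then a vertex $p$ in $W\cap D_\eps$. But now
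$\iota(z)=j(z)\to j(p)$ as $z\to p$ in $Q$, contrary to (a).
\end{proof}

\begin{lemma}\label{L:rays}
An oblique ray that is not a corner ray admits a half-plane.
\end{lemma}

\begin{proof}
We first show that an oblique ray $\gamma$ has an initial piece that
crosses no edge. Shorten $\gamma$ so that its length is less than
$\frac12$. It is transverse to the edges, so its crossing times can
accumulate only at the ends of its domain.

A piece of $\gamma$ that crosses no vertical edge crosses at most one
horizontal edge, since between two such crossings it would traverse the
full height $\frac12$ of a rectangle. Suppose that $\gamma$ crossed
vertical edges twice. Between two consecutive such crossings, the
coordinate $u$ would pass from one end of $[0,1]$ to the other, with at
most one jump at a horizontal edge. By (c) the jump is at most
$\frac12$, so $\gamma$ would have length at least $\frac12$, which it
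does not. Thus $\gamma$ has at most one vertical crossing, and at most
three crossings in all.

Consequently an initial piece of $\gamma$ is a straight segment in the
interior of one rectangle $P_s$, issuing from a point $p$ of the closed
rectangle. Since $\gamma$ is not a corner ray, $p\ne(0,0)_s$. If $p$ is
not one of the other three corners, then the interior of $P_s$ contains
an open half-disk centered at $p$ in which $\gamma$ begins. If $p$ is
one of those three corners, then it is an endpoint of a horizontal edge
of type $H_0$ or $H_1$. A small quarter-disk at $p$ is glued along this
edge to a quarter-disk in $P_{-s}$, and together they form a half-disk
in which $\gamma$ begins. In either case $\gamma$ admits a half-plane.
\end{proof}

\subsection{Reading off the map at a corner}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\phi\in\Aff(X_\infty,\omega_\infty)$ have derivative $A$, and
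choose $w\in Q$ so that $Aw$ is neither horizontal nor vertical. By
Lemma~\ref{L:corner} and \eqref{E:inv}, the ray $\phi\circ\gamma_w$
admits no half-plane. By Lemma~\ref{L:rays} it is a corner ray.
Replacing $\phi$ with $\rho_\infty\phi$ if necessary, we may assume that
$Aw\in Q$ and that $\phi\circ\gamma_w=\gamma_{Aw}$ for small $t$.

By \eqref{E:inv}, $\gamma_{Aw}$ admits $AQ$ and $\gamma_w$ admits
$A^{-1}Q$. Lemma~\ref{L:corner} places both cones inside $Q$, so $AQ=Q$.
The identity principle now gives
\begin{equation}\label{E:linear}
\phi(\iota(z))=\iota(Az)\qquad\text{for all $z\in Q$ near $0$.}
\end{equation}
Since $\phi$ is a homeomorphism, it follows from (a) that $A$ takes the
vertices near $0$ to vertices.

We have reached the exercise of \S\ref{S:intro}. The matrix $A$ permutes
the two positive half-axes. It cannot exchange them: by (b), the
horizontal one has pairs of vertices in the ratio $2:3$ arbitrarily near
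$0$, and the vertical one has no such pair. So $A=\diag(\lambda,\mu)$
with $\lambda,\mu>0$. The vertices on the vertical half-axis force
$\mu=2^{-k}$ for some $k\in\Z$, and finiteness of the area gives
$\lambda=2^k$. By its defining formula, $\psi_\infty^k$ also satisfies
\eqref{E:linear} with this matrix $A$. Hence $\phi=\psi_\infty^k$ by the
identity principle. Proposition~\ref{P:sym} supplies the structure of
the group.
\end{proof}

\begin{remark}
Chamanara's surface is glued from a square and also has two corners at
which vertices accumulate along both sides. Nevertheless, its affine
group carries these corners to infinitely many different rotational
components \cite{Cha,BV,CRW}. The step of our proof that fails there is
the crossing estimate. Chamanara's horizontal gluings shift points by
amounts approaching the full width of the square, so there is no
analogue of (c).
\end{remark}

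\section*{Appendix. Back to the original coordinates}

The polygon of \cite[\S3]{Bow} is the union of the rectangles
$[0,1]\times[\frac12,1]$ and $[-\frac12,\frac12]\times[0,\frac12]$ in
the $(x,y)$-plane. We identify them with $P_+$ and $P_-$ by
\[
(u,v)_+\mapsto(1-u,\,1-v),\qquad (u,v)_-\mapsto(\tfrac12-u,\,v).
\]
In flat coordinates both maps are half-turns, which affect neither the
affine group nor the derivatives of its elements.

The rule $H_0$ joins the two rectangles along their common segment, and
glues the top of the lower left square to the bottom of the upper right
square. The rules $H_n$ glue the line $y=1$ to the line $y=0$ by
exchanging the halves of each interval $[1-2^{1-n},1-2^{-n}]$ and then
subtracting $\frac12$. Modulo $1$, this is the interval exchange
$f_\infty$ of \cite[\S4.1]{Bow}.

The rule $V_n$ applies to points on the right-hand sides whose height
$y$ has a binary expansion beginning with exactly $n$ equal digits. It
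sends such a point to the point on the left-hand sides at height $y+d_n$
if $y<\frac12$, and at height $y-d_n$ if $y>\frac12$, where
\[
d_n=\sum_{0\le j<n/2}2^{-(n-2j)}.
\]
In other words, it changes the binary digits in places $n,n-2,\dots$.
This is the exchange $F_\infty$ of \cite[Remark~4.3]{Bow}.

Finally, $\rho_\infty$ acts on the upper rectangle as the glide
reflection $(x,y)\mapsto(x-\frac12,1-y)$, and $\psi_\infty$ maps the
central rectangle $[0,\frac12]\times[0,1]$ onto the lower rectangle by
$(x,y)\mapsto(2x-\frac12,y/2)$. These agree with the descriptions in the
proof of \cite[Theorem~3.1]{Bow}.

\end{document}
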